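# A short proof that bridge distance and bridge number bound knot distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blair, Campisi, Taylor and Tomova proved that every tame knot type satisfies $\delta(K)\ge\frac1{160}\min(d(K),2b(K))$, where $\delta$ is distortion, $d$ is bridge distance and $b$ is bridge number. We give a short direct proof that quotes no theorem about bridge distance, tangles or thin position. It also improves $160$ to $60$.

## 1. Introduction

The *distortion* of a rectifiable simple closed curve $\gamma\subset\mathbb R^3$ is
$$\delta(\gamma)=\sup_{p\ne q\in\gamma}\frac{d_\gamma(p,q)}{|p-q|}\ \ge 1,$$
where $d_\gamma$ is distance along $\gamma$. For a tame knot type $K$, $\delta(K)$ is the infimum over all rectifiable representatives.

Let $\Sigma\subset S^3$ be a bridge sphere for $K$, meeting $K$ in $2b$ *punctures*. A simple closed curve in a punctured sphere is *essential* if it has at least two punctures on each side. The *curve graph* of $\Sigma$ has a vertex for each isotopy class of essential curves, and its edges join classes with disjoint representatives. Let $\mathcal D_-$ and $\mathcal D_+$ be the sets of essential curves bounding discs disjoint from $K$ below and above $\Sigma$. The *distance* of $\Sigma$ is $\operatorname{dist}(\mathcal D_-,\mathcal D_+)$, taken to be $\infty$ if $b\le2$. The bridge number $b(K)$ is the least possible $b$, and $d(K)$ is the largest distance of a bridge sphere realizing it.

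**Previous results.** Pardon [P] proved that $\delta(K)$ is at least $1/160$ of the representativity of $K$. Building on his method, Blair, Campisi, Taylor and Tomova [BCTT] proved
$$\delta(K)\ge\tfrac1{160}\min\big(d(K),2b(K)\big).\tag{1}$$
I know of no other proof of (1) in the literature, and no better constant. Their proof moves a spine of a trivial tangle into smaller and smaller boxes. It compresses and re-tubes surfaces, builds an auxiliary manifold by attaching 2-handles, and applies a theorem of Bachman and Schleimer [BS] and two theorems of Johnson and Tomova [JT]. The sphere decompositions of [MPSS, LM] suggest another route to a bound of this shape, but that route needs both [BS] and Hayashi and Shimokawa's thin position theory.

**What is new.** We prove the following directly.

**Theorem.** *Let $\gamma$ be a rectifiable curve carried to a smooth knot $K$ by a homeomorphism of $\mathbb R^3$. If $K$ has a bridge sphere with $2b$ punctures and distance $d$, then*
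$$b\le14\,\delta(\gamma)\qquad\text{or}\qquad d\le56\,\delta(\gamma)+4 .$$

Since $\delta(\gamma)\ge1$, this gives
$$\delta(K)\ \ge\ \tfrac1{60}\min\big(d(K),4b(K)\big),$$
which implies (1).

There are two simplifications.

- We fix one family of parallel bridge spheres and ask only whether a region contains *most of one of them*. No spine has to be moved, and the re-tubing and the auxiliary manifold disappear.
- We cut boxes without enlarging them or controlling their shape. This lowers Pardon's geometric constant from $160$ to $28$, which leaves room to replace the quoted distance theorems by one pigeonhole argument.

**Credit.** Descending through boxes and pinching a ball along a disc are Pardon's ideas, and Lemma 5 is a variant of his straightening lemma. Lemma 1 is a form of Johnson's spanning argument [J, JT]. Lemma 2 descends from the distance arguments of [H, BS, JT]. Choosing a "big side" for each sphere is the viewpoint of Lunel and de Mesmay [LM].

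**Background used.** We use textbook facts: Sard's theorem, the area formula for curves, Alexander's theorem that a smooth sphere in $\mathbb R^3$ bounds a ball, and the fact that homotopic essential simple curves on a surface are isotopic. We also use two classical approximation theorems.

- **(Cerf [C].)** A smooth path of real functions on a closed surface can be $C^\infty$-approximated by a path in which every function has at most two critical points on each level, each nondegenerate or of birth–death type ($\pm x^2+y^3$).
- **(Moise [Mo], Munkres [Mu].)** If $f:U\to V$ is a homeomorphism between open subsets of $\mathbb R^3$ and $\varepsilon:U\to(0,\infty)$ is continuous, there is a diffeomorphism $g:U\to V$ with $|f-g|<\varepsilon$.

As in [P], the second is needed only because $\gamma$ may not be smooth.

## 2. Cores

Assume $b\ge3$. Call $h(x)=|x|$ the *height*, and let $\Sigma_t=h^{-1}(t)$. Using the given bridge sphere, position $K$ so that $h|_K$ is a Morse function with $b$ minima, the highest at height $1$, and $b$ maxima, the lowest at height $2$, and so that the given bridge sphere is $\Sigma=\Sigma_{3/2}$.

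A *level* is a sphere $\Sigma_t$ with $1<t<2$. Identify the shell $\{1<h<2\}$ with $\Sigma\times(1,2)$, preserving height, so that $K$ meets it in $2b$ vertical strands. Projection then identifies each $\Sigma_t\setminus K$ with $F=\Sigma\setminus K$, respecting $\mathcal D_\pm$.

Let $S$ be a smooth closed surface transverse to $K$. A level is *regular* for $S$ if it is transverse to $S$ and misses $S\cap K$. Regular levels are dense.

**Definition.** A closed disc in a level is *small* if it contains at most one puncture. A *core* is what remains of a level after deleting the interiors of finitely many disjoint small discs, possibly none.

Cores are compact and connected. They have three elementary properties.

**(C1)** *An open set containing a core contains a core of every nearby level.* Slide the core vertically.

**(C2)** *If an open set $U$ contains a core and $G$ is a finite union of compact smooth arcs, then $U\setminus G$ contains a core.* By (C1) and Sard's theorem, we may assume the level meets $G$ in finitely many points. Remove these points from the core by slightly enlarging the deleted discs and deleting new tiny ones.

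**(C3)** *If a regular level meets $S$ only in curves inessential in that level, then some core misses $S$.* Each curve bounds a small disc. Two small discs cannot cover the level, so these discs are nested or disjoint. Delete slight enlargements of the maximal ones.

The first two lemmas show that a generic sphere with few punctures has cores on exactly one side.

**Lemma 1.** *If a sphere $S$ transverse to $K$ has a core on each side, then $|S\cap K|\ge2b$.*

*Proof.* By (C1), we may take the two cores in distinct regular levels. Let $Y$ be the closed shell between these levels. A generic path in $Y$ from one core to the other crosses $S$ an odd number of times, so it crosses some component $R$ of $S\cap Y$ an odd number of times. Since $Y$ is simply connected, $R$ separates the two cores in $Y$.

Consider one of the $2b$ strands of $K\cap Y$. If it misses $R$, then one of its endpoints is separated from the core in the same level by a curve $c\subset\partial R$. This curve lies in a deleted disc, so it bounds a small disc whose only puncture is that endpoint. Thus $c$ has linking number $\pm1$ with $K$, and the disc of $S\setminus\operatorname{int}R$ bounded by $c$ meets $K$.

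Different strands give different curves $c$, hence disjoint discs of $S\setminus\operatorname{int}R$. So each strand accounts for its own point of $S\cap K$, either in $R$ or in one of these discs. ∎

Call a smooth closed surface $S$ transverse to $K$ *generic* if:

1. the points of $S\cap K$ have distinct heights, different from $1$ and $2$;
2. each level contains at most two critical points of $h|_S$, each nondegenerate or of birth–death type.

A single surface, or all the surfaces of an isotopy that is stationary near $K$, can be made generic by an arbitrarily small perturbation. First arrange condition 1, which is open. Then apply Cerf's theorem to $h^2$ on the surfaces, and realize the perturbation near the shell by moving points radially.

**Lemma 2.** *Let $n\ge4$ and $d\ge2n+5$. If $S$ is a generic union of disjoint spheres with $|S\cap K|\le n$, then some core misses $S$.*

*Proof.* Suppose not. By (C3), each regular level meets $S$ in at least one curve that is essential in that level. Call all such curves *level curves*, and put $\rho(\alpha)=\operatorname{dist}(\alpha,\mathcal D_-)$.

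*Step 1: $\rho$ climbs in steps of at most $2$.* Fix any $t\in(1,2)$. The set $S\cap\Sigma_t$ is a finite graph with at most two vertices of valence $4$ and all others of valence at most $2$. Level curves at heights near $t$ project into the interior of a thin regular neighbourhood $N$ of this graph.

We claim that any two of them are at distance at most $2$. If they lie in different components of $N$, they are disjoint. Otherwise they lie in one component $N_0$. Since $\chi(N_0)\ge-2$, its complement consists of at most four discs. There are at least six punctures and $N_0$ contains at most one, so one of these discs contains at least two. The boundary of that disc misses both level curves. It is essential, because its other side contains a whole side of a level curve. This proves the claim.

The surface $S$ misses a neighbourhood of the highest minimum of $K$. So each level just above height $1$ contains a tiny curve of $\mathcal D_-$ that misses $S$. Likewise, each level just below height $2$ contains a curve of $\mathcal D_+$ that misses $S$. By compactness, there are level curves $\alpha_0,\dots,\alpha_r$ at strictly increasing heights with
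$$\rho(\alpha_0)\le1,\qquad\rho(\alpha_r)\ge d-1,\qquad|\rho(\alpha_{k+1})-\rho(\alpha_k)|\le2 .$$

*Step 2: two good levels.* Choose $i<j$ with $\rho(\alpha_i)\in\{2,3\}$ and $\rho(\alpha_j)\in\{d-3,d-2\}$. Let $Y$ be the closed shell between their levels. Level curves in the same level are equal or disjoint, so every level curve in $\partial Y$ satisfies
$$1\le\rho\le4\qquad\text{or}\qquad d-4\le\rho\le d-1.\tag{2}$$
In particular, none lies in $\mathcal D_-\cup\mathcal D_+$. We deduce:

$(*)$ *A curve of $S\cap\partial Y$ that bounds a disc in $S\setminus K$ bounds an unpunctured disc in its level.*

Suppose this fails on a component $\Sigma_t$ of $\partial Y$. Take a counterexample $c\subset\Sigma_t$ whose disc $\Delta\subset S\setminus K$ is minimal. Since $c$ has linking number $0$ with $K$, it does not bound a once-punctured disc in $\Sigma_t$ either, so it is essential. All other curves of $\Delta\cap\Sigma_t$ bound unpunctured discs in $\Sigma_t$. Surgering $\Delta$ along these discs, innermost first, makes its interior miss $\Sigma_t$. Then $c\in\mathcal D_-\cup\mathcal D_+$, a contradiction.

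*Step 3: pigeonhole.* Between the indices $i$ and $j$, $\rho$ takes a value in each of the $n-2$ pairs
$$\{5,6\},\ \{7,8\},\ \dots,\ \{2n-1,2n\}.$$
Select one level curve for each pair. The selected curves are disjoint, lie in $\operatorname{int}Y$, and have distinct values of $\rho$ in $[5,d-5]$.

The surface $S\setminus K$ carries at most $n-3$ disjoint, pairwise non-parallel essential curves. So there is an annulus $A\subset S\setminus K$ running from a selected curve $\alpha$ to a curve $\beta$, where $\beta$ is either another selected curve or a tiny circle about a point of $S\setminus\partial Y$. If some curve of $A\cap\partial Y$ is parallel to $\alpha$ in $A$, cut $A$ off at the one nearest $\alpha$, and call that curve $\beta$ instead.

Now every curve of $\operatorname{int}A\cap\partial Y$ bounds a disc in $A$. Remove the interiors of the maximal such discs. What remains is connected, contains $\alpha$ and does not cross $\partial Y$. It therefore lies in $Y$ and projects to $F$. By $(*)$, this map to $F$ extends over the removed discs. Hence $\alpha$ and $\beta$ are homotopic in $F$.

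But $\beta$ either projects into a small disc, or is another selected curve, or is a level curve satisfying (2). In none of these cases is it homotopic to $\alpha$. ∎

From now on surfaces may have corners away from $K$. We round these when needed; a slight rounding does not disturb a core that misses the surface.

**Lemma 3.** *Let $4\le n<2b$ and $d\ge2n+5$. Let a disc $D$ cut a ball $B\subset\mathbb R^3$ into balls $B_1,B_2$. Suppose $K$ misses $\partial D$, is transverse to $\partial B$ and $D$, and satisfies*
$$|K\cap\partial B_1|+|K\cap\partial B_2|\le n .$$
*If $\operatorname{int}B$ contains a core, then so does $\operatorname{int}B_1$ or $\operatorname{int}B_2$.*

*Proof.* Join the points of $K\cap D$ to $\partial D$ by disjoint arcs in $D$, with union $G$. By (C2), there is a core $C\subset\operatorname{int}B\setminus G$. The compact set $C\cap D$ lies in the open disc $\operatorname{int}D\setminus G$. So it lies in the interior of a closed disc $E\subset\operatorname{int}D$ that misses $K$.

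Shrink $B_1$ and $B_2$ slightly to disjoint balls $A_1$ and $A_2$, and join these by the 1-handle $T=E\times I$ that crosses $D$ in $E$. If the shrinking is slight enough, then $T$ misses $K$, and the ball
$$W_0=A_1\cup T\cup A_2$$
contains $C$ in its interior. Both $\partial W_0$ and $\partial A_1\cup\partial A_2$ meet $K$ at most $n$ times, and we may take the latter surface to be generic.

By Lemma 2, some core misses $\partial A_1\cup\partial A_2$. If it lies in $A_1$ or $A_2$, we are done. Otherwise, by (C2), some core misses $A_1$, $A_2$ and the central arc of $T$. Thinning $T$ towards that arc gives an isotopy of balls $W_s$, $0\le s\le1$, stationary near $K$, with a core inside $W_0$ and a core outside $W_1$. Perturb it so that every $\partial W_s$ is generic.

The two sets
$$\{s:\operatorname{int}W_s\text{ contains a core}\},\qquad\{s:\mathbb R^3\setminus W_s\text{ contains a core}\}$$
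are nonempty, and they are open because cores are compact. They are disjoint by Lemma 1 and cover $[0,1]$ by Lemma 2. This contradicts the connectedness of $[0,1]$. ∎

## 3. Boxes

Let $\delta=\delta(\gamma)<\infty$. A *box* is a product of three compact intervals. A *cut* divides one box into two along a rectangle parallel to a face.

**Lemma 4.** *A box containing $\gamma$ in its interior can be divided into arbitrarily small boxes by finitely many successive cuts, so that each cutting rectangle meets $\gamma$ in at most $3.5\,\delta$ points, none on its boundary.*

*Proof.* Let $P$ be a box with $\gamma\cap\partial P$ finite. Choose coordinates so that its longest side is $0\le x\le\ell$. Since $\operatorname{diam}P\le\sqrt3\,\ell$, the set $\gamma\cap P$ lies within arclength $\sqrt3\,\delta\ell$ of any one of its points. Hence
$$\int_0^\ell\#\big(\gamma\cap P\cap\{x=s\}\big)\,ds\ \le\ \operatorname{length}(\gamma\cap P)\ \le\ 2\sqrt3\,\delta\ell\ <\ 3.5\,\delta\cdot0.99\,\ell .$$
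So the integrand is at most $3.5\,\delta$ for a positive-measure set of $s\in[0.005\,\ell,\ 0.995\,\ell]$. Cut at such an $s$, avoiding the finite set $\gamma\cap\partial P$, and repeat in both pieces. Every three rounds multiply the longest side length by at most $0.995$. ∎

Each face of each box lies in a cutting rectangle or in the boundary of the first box. So whenever a rectangle $D$ cuts $P$ into $P_1$ and $P_2$,
$$|\gamma\cap\partial P_1|+|\gamma\cap\partial P_2|=|\gamma\cap\partial P|+2|\gamma\cap D|\le(6+2)\cdot3.5\,\delta=28\,\delta.\tag{3}$$

To transport the boxes from $\gamma$ to $K$, let $\psi$ be a homeomorphism of $\mathbb R^3$ with $\psi(\gamma)=K$. By the Moise–Munkres theorem on $\mathbb R^3\setminus\gamma$, with $\varepsilon=\operatorname{dist}(\cdot,\gamma)$, we may assume that $\psi$ is a diffeomorphism off $\gamma$.

Given a subdivision as in Lemma 4, let $\Theta$ be the union of the boundaries of its boxes. Each of the finitely many points of $\gamma\cap\Theta$ lies in exactly one cutting rectangle, and in its interior. The next lemma repairs $\psi$ at these points. For smooth $\gamma$ it is unnecessary, since one can take $\psi$ smooth and the cuts transverse.

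**Lemma 5.** *There are piecewise smooth embeddings $\varphi:\Theta\to\mathbb R^3$, arbitrarily uniformly close to $\psi|_\Theta$, that agree with $\psi$ outside tiny discs about the points of $\gamma\cap\Theta$ and map each of these discs to a smooth disc meeting $K$ transversally and at most once.*

*Proof.* Let $\Delta$ be the $\psi$-image of a tiny disc in $\Theta$ about $p\in\gamma\cap\Theta$. Choose a much smaller round ball $Q$ about $\psi(p)$ that meets $\psi(\Theta)$ only in $\operatorname{int}\Delta$, with $\partial Q$ transverse to $\Delta$ and meeting $K$ transversally in two points $x,y$.

Let $R$ be the component of $\Delta\setminus\operatorname{int}Q$ containing $\partial\Delta$. Its other boundary circles bound disjoint subdiscs of $\Delta$, only one of which meets $K$. By linking number, at most one of these circles separates $x$ from $y$ in $\partial Q$.

The circles therefore bound discs in $\partial Q\setminus\{x\}$ that are nested or disjoint, at most one of which contains $y$. Push these discs slightly into $Q$, the larger ones deeper, and use them to cap off $R$. Round the corners, and replace $\Delta$ by the resulting disc. Do this for each $p$, using disjoint balls $Q$. ∎

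## 4. Proof of the theorem

Suppose that $b>14\,\delta$ and $d>56\,\delta+4$, where $\delta=\delta(\gamma)$. Then $b\ge3$, and $n=\lfloor28\,\delta\rfloor$ satisfies $4\le n<2b$ and $d\ge2n+5$.

Position $K$ as in Section 2 and choose $\psi$ as in Section 3. Take a box $P_0$ whose interior contains $\gamma$ and $\psi^{-1}(\Sigma)$. By Lemma 4 and uniform continuity, we can subdivide it until the $\psi$-image of each final box has diameter less than $1$. Take $\varphi$ from Lemma 5. For each box $P$ arising in the process, let $B_P$ be the ball bounded by $\varphi(\partial P)$.

A point off an embedded sphere stays on the same side under a sufficiently small perturbation of the embedding, because its winding number is unchanged. So, for $\varphi$ close enough to $\psi$:

- The interior of $B_{P_0}$ contains the core $\Sigma$.
- If $D$ cuts $P$ into $P_1$ and $P_2$, then $\varphi(D)$ cuts $B_P$ into $B_{P_1}$ and $B_{P_2}$. Indeed, $\varphi(\operatorname{int}D)$ is connected, misses $\partial B_P$, and has a point inside $B_P$.
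- The ball $B_P$ has diameter less than $1$ for each final box $P$.

By (3) and Lemma 5, every cut satisfies the puncture bound in Lemma 3. Applying Lemma 3 repeatedly, starting from $P_0$, we reach a final box $P$ such that $\operatorname{int}B_P$ contains a core.

Since $B_P$ has diameter less than $1$, it also misses an entire level, and that level is a core. Lemma 1 now gives
$$2b\le|K\cap\partial B_P|\le n,$$
a contradiction. ∎
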